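\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title[Energy of convolutions with measures on curves]{A short proof of Yi's energy bounds for convolutions with fractal measures on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80 (primary), 31A15, 42B10 (secondary)}
\keywords{Riesz energy, Riesz potentials, Frostman measures}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dG}{d_\Gamma}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
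\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $\mu$ be a planar measure of finite $t$-energy, and let $\sigma$ be an $s$-Frostman measure on a $C^2$-graph of positive curvature. Yi determined the critical energy exponent of $\mu*\sigma$ in four ranges of $(s,t)$, using incidence estimates for curved tubes. We give a short direct proof. Its main step is to dominate a Riesz potential of $\sigma$ pointwise by a Riesz potential of the length measure on the curve. One application of Cauchy--Schwarz then replaces the discretisation and the incidence geometry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\psi\in C^2(\R)$ with $\psi''>0$ everywhere, and put
\[
\gamma(u):=(u,\psi(u)),\qquad \Gamma:=\gamma([-1,1]).
\]
Write $k_\omega(x):=|x|^{-\omega}$. A finite, compactly supported Borel measure $\mu\geq0$ on $\R^2$ has Riesz energy
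\begin{equation}\label{riesz}
\I_\omega(\mu):=\iint k_\omega(x-y)\,d\mu(x)\,d\mu(y)
=c_\omega\int_{\R^2}|\hat\mu(\xi)|^2|\xi|^{\omega-2}\,d\xi .
\end{equation}
The second equality holds for $0<\omega<2$, with $c_\omega>0$; see \cite[Theorem 3.10]{Mattila}. It is the only result that our proofs quote.

\begin{definition}
A measure $\nu$ is \emph{$(u,C)$-Frostman} if $\nu(B(x,r))\leq Cr^u$ for every ball $B(x,r)$.
\end{definition}

Yi \cite{Yi} asked how much energy exponent is gained by convolving with a Frostman measure on $\Gamma$.

\begin{question}\label{qt}
Let $s\in[0,1]$ and $t\in(0,2)$. Find the supremum $\ff(s,t)$ of the exponents $\omega\in(0,2)$ with the following property. For every $\psi$ as above, the bound $\I_\omega(\mu*\sigma)\leq C(\psi,s,t,\omega)$ holds for all $\mu$ on the unit ball $B(1)$ with $\I_t(\mu)\leq1$ and all $(s,1)$-Frostman measures $\sigma$ on $\Gamma$.
\end{question}

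The purpose of this note is to give a short proof of the main theorem of \cite{Yi}.

\begin{thm}[Yi]\label{main}
Let $s\in[0,1]$ and $t\in(0,2)$. Then
\begin{equation}\label{values}
\ff(s,t)=
\begin{cases}
s+t, & t\in(0,s],\ s\in(0,1],\\
s+1, & t\in[2-s,s+1],\ s\in[\frac12,1],\\
t, & t\in[3s,s+1],\ s\in[0,\frac12],\\
t, & t\in[s+1,2),\ s\in[0,1).
\end{cases}
\end{equation}
In each of these cases, every $\mu$ on $B(1)$ with $\I_t(\mu)<\infty$ and every $(s,C_\sigma)$-Frostman measure $\sigma$ on $\Gamma$ satisfy
\begin{equation}\label{quant}
\I_{\ff(s,t)-\epsilon}(\mu*\sigma)\leq C(\psi,s,t,\epsilon)\,C_\sigma^2\,\I_t(\mu),\qquad \epsilon\in(0,1).
\end{equation}
\end{thm}

\begin{remark}
We prove \eqref{quant} for every $\psi$, and we show that the first, second and fourth exponents are sharp for every $\psi$. Sharpness of the third exponent is shown on the parabola, exactly as in \cite{Yi}. For this reason we have made the quantifier over $\psi$ explicit in Question~\ref{qt}.
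\end{remark}

The lower bounds for $\ff$ come from two inequalities with no loss in the exponent. Both appear in \cite[Section 2]{Yi} with a loss of $\epsilon$.

\begin{thm}\label{energy}
Let $s\in[0,1]$ and $t\in(0,2)$. Let $\mu$ be a measure on $B(1)$ with $\I_t(\mu)<\infty$, and let $\sigma$ be an $(s,1)$-Frostman measure on $\Gamma$. Then
\begin{align}
\I_{2s+t-1}(\mu*\sigma)&\lesssim_{\psi,s,t}\I_t(\mu) &&\text{if } 1<s+t<2,\label{large}\\
\I_{s+t}(\mu*\sigma)&\lesssim_{\psi,s,t}\I_t(\mu) &&\text{if } t<s.\label{small}
\end{align}
\end{thm}

\subsection{Examples}\label{sub-examples}
One construction gives all the upper bounds in \eqref{values}. It is a variant of the lattice examples of Orponen \cite[Example 1.8]{OrpParabola} and Yi \cite[Section 1.1]{Yi}. We first record that, by Fubini's theorem,
\begin{equation}\label{layer}
(k_\omega*\nu)(x)=\omega\int_0^\infty \nu(B(x,r))\,r^{-\omega-1}\,dr,\qquad \omega>0.
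\end{equation}
In particular, a $(u,C)$-Frostman measure $\nu$ of mass at most $C$ satisfies
\begin{equation}\label{bounded}
\sup_x\,(k_\omega*\nu)(x)\lesssim_{u,\omega}C,\qquad 0<\omega<u.
\end{equation}

Let $\delta=2^{-n}$. For $a\in[0,1]$, set
\[
N_a:=2^{\lfloor an\rfloor}\sim\delta^{-a},\qquad \Lambda_a:=[0,1)\cap N_a^{-1}\Z,
\]
and let $\rho_a$ be normalised Lebesgue measure on $\Lambda_a+[0,\delta]$. An interval of length $r\leq1$ has $\rho_a$-measure at most
\[
(rN_a+2)\,N_a^{-1}\min\{1,r/\delta\}\leq r+4\delta^a(r/\delta)^a\leq 5r^a.
\]
Fix $a,b\in[0,1]$ with $a+b>t$. Let $\mu:=\rho_a\times\rho_b$, and let $\sigma$ be the image of $\rho_s$ under $\gamma$. These probability measures are $(a+b,C)$-Frostman and $(s,C)$-Frostman respectively, with $C$ absolute. By \eqref{bounded}, $\I_t(\mu)\lesssim1$ uniformly in $n$. So the pair is admissible in Question~\ref{qt}, once we translate $\mu$ into $B(1)$ and divide both measures by constants independent of $n$.

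The measure $\mu*\sigma$ lives within distance $O_\psi(\delta)$ of the set
\[
S:=(\Lambda_a\times\Lambda_b)+\gamma(\Lambda_s).
\]
Its support therefore splits into $|S|_\delta$ Borel sets $E_j$ of diameter $O_\psi(\delta)$, where $|S|_\delta$ is the $\delta$-covering number of $S$. By Cauchy--Schwarz,
\[
\I_\omega(\mu*\sigma)\gtrsim\delta^{-\omega}\sum_j(\mu*\sigma)(E_j)^2\geq\delta^{-\omega}/|S|_\delta .
\]
Hence $\ff(s,t)\leq\kappa$ whenever $|S|_\delta\lesssim\delta^{-\kappa}$ for all $n$. It remains to choose $a$ and $b$.

\begin{ex}[First case]
Take $a=b\in(t/2,1]$. Trivially $|S|_\delta\leq\delta^{-2a-s}$. Letting $a\downarrow t/2$ gives $\ff(s,t)\leq s+t$.
\end{ex}

\begin{ex}[Second and fourth cases]\label{ex2}
Take $b=1$ and $a\in[s,1]$ with $a>t-1$. Since $N_s$ divides $N_a$, we have $S\subset N_a^{-1}\Z\times\R$, and so $|S|_\delta\lesssim\delta^{-a-1}$. The infimum over $a$ gives $\ff(s,t)\leq\max\{s+1,t\}$.
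\end{ex}

\begin{ex}[Third case]
By Example~\ref{ex2} we may assume $3s\leq t<s+1$. Take $\psi(u)=u^2$, $a=s$ and $b\in(t-s,1]$. Since $b\geq2s$, the number $N_s^2$ divides $N_b$. Thus $S\subset N_s^{-1}\Z\times N_b^{-1}\Z$, and $|S|_\delta\lesssim\delta^{-s-b}$. Letting $b\downarrow t-s$ gives $\ff(s,t)\leq t$.
\end{ex}

\subsection{Application}
Yi's motivation was the sharp estimate
\begin{equation}\label{L6}
\|\hat\sigma\|_{L^6(B(R))}^6\lesssim_{\psi,s,\epsilon}R^{1-s+\epsilon},\qquad R\geq1,\ \epsilon>0,
\end{equation}
for $(s,1)$-Frostman measures on $\Gamma$ with $s\geq2/3$. We recall the deduction. Since $\I_\omega^{1/2}$ is translation invariant and subadditive, Theorem~\ref{energy} holds with any fixed ball in place of $B(1)$. For small $\epsilon$, \eqref{bounded} and \eqref{small} give $\I_{2s-\epsilon}(\sigma*\sigma)\lesssim1$. As $2s\geq2-s$, we may apply \eqref{large} with $t=2-s-\epsilon$ to get $\I_{s+1-\epsilon}(\sigma*\sigma*\sigma)\lesssim1$. By \eqref{riesz}, this implies \eqref{L6}.

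The $L^6$ problem goes back to Orponen \cite{OrpParabola}. On the parabola, \eqref{L6} and the version of \eqref{large} with an $\epsilon$-loss are due to Orponen--Puliatti--Py\"or\"al\"a \cite{OPP}. For $s<2/3$, the bound $R^{2-5s/2+\epsilon}$ was obtained by Demeter--O'Regan \cite{DO} on the parabola and by O'Regan--Wu--Yi \cite{OWY} on $C^3$-graphs. Sharp $L^p$ bounds for large $p$ are in \cite{OPP,OPY}. These last results rest on deep Furstenberg-type estimates, and we do not recover them.

\subsection{Proof ideas}
The difficult case of Theorem~\ref{main} is the second. The only earlier proofs we know are those of \cite{OPP}, for the parabola, and \cite{Yi}. Both discretise the measures and reduce to an incidence bound of Fu--Ren type \cite[Theorem 5.2]{FuRen}. To prove that bound for general curves, Yi establishes an incidence inequality for measures, derives from it a weighted inequality for Katz--Tao sets, and then adapts Fu and Ren's replacement of over-concentrated squares by Cantor-type configurations.

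We work with the energy integral itself. Let $\lambda$ be the image under $\gamma$ of Lebesgue measure on $[-1,1]$. The transform $\hat\sigma$ need not decay, whereas $\hat\lambda$ does. Our observation is that, near $\Gamma$,
\[
k_{s+\alpha}*\sigma\ \lesssim\ \operatorname{dist}(\cdot,\Gamma)^{-\alpha}\ \lesssim\ k_{1+\alpha}*\lambda,\qquad \alpha>0.
\]
Because $\mu\geq0$, this lets us exchange \emph{one} of the two copies of $\sigma$ in $\I_\omega(\mu*\sigma)$ for $\lambda$. For $\omega=2s+t-1$, the decay of $\hat\lambda$ and Cauchy--Schwarz then give
\[
\I_\omega(\mu*\sigma)\lesssim\I_t(\mu)^{1/2}\,\I_\omega(\mu*\sigma)^{1/2},
\]
and the other copy of $\sigma$ is absorbed into the left side.

The exchange and the absorption are what this note adds; the other ingredients are known. The combination of Fourier decay and Cauchy--Schwarz is the one behind the incidence inequality for measures in \cite[Section 3]{Yi}, whose model for lines is due to Orponen \cite{OrpSlices}. For \eqref{small}, we insert the transversality of translates of $\Gamma$, also used in \cite[Section 4]{Yi}, into Kaufman's energy argument for projections \cite{Kaufman}.

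\subsection{Outline of the paper}
In Section~\ref{sec2} we prove the pointwise comparison and reduce Theorem~\ref{main} to Theorem~\ref{energy}. Inequalities \eqref{large} and \eqref{small} are proved in Sections~\ref{sec3} and~\ref{sec4}.

\section{Preliminary}\label{sec2}

\subsection{Notation and potentials}
From now on, the constants in $\lesssim$ and $\gtrsim$ depend only on $\psi$ and the exponents involved. Balls are closed, $B(r):=B(0,r)$, and $\dG(x):=\operatorname{dist}(x,\Gamma)$. Negative powers of $0$ equal $+\infty$. Recall that $\int f\,d\lambda=\int_{-1}^1f(\gamma(u))\,du$. The letter $\sigma$ denotes an $(s,1)$-Frostman measure on $\Gamma$, so that $\sigma(\Gamma)\lesssim1$.

\begin{lemma}\label{potential}
Let $\alpha>0$. If $\dG(x)\leq4$, then
\[
(k_{s+\alpha}*\sigma)(x)\lesssim\dG(x)^{-\alpha}\lesssim(k_{1+\alpha}*\lambda)(x).
\]
\end{lemma}

\begin{proof}
The mass $\sigma(B(x,r))$ is at most $r^s$, and it vanishes for $r<\dG(x)$. By \eqref{layer},
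\[
(k_{s+\alpha}*\sigma)(x)\lesssim\int_{\dG(x)}^\infty r^{-1-\alpha}\,dr\lesssim\dG(x)^{-\alpha}.
\]
Next, let $\gamma(v)$ be a point of $\Gamma$ nearest to $x$. Then $|x-\gamma(u)|\lesssim\dG(x)+|u-v|$ for $u\in[-1,1]$. Since $\dG(x)\leq4$,
\[
(k_{1+\alpha}*\lambda)(x)\gtrsim\int_0^1(\dG(x)+r)^{-1-\alpha}\,dr\gtrsim\dG(x)^{-\alpha}.\qedhere
\]
\end{proof}

\subsection{Reduction to Theorem \ref{energy}}
Given the examples, it suffices to prove \eqref{quant} with $\ff(s,t)$ read as the right side of \eqref{values}. By homogeneity we may take $C_\sigma=1$. If $\nu$ lives on a set of diameter at most $D$, then
\begin{equation}\label{monotone}
\I_{\omega'}(\nu)\leq D^{\omega-\omega'}\I_\omega(\nu),\qquad \omega'\leq\omega,
\end{equation}
so we may also assume $0<\epsilon<\min\{t,1\}$.

In the first case, apply \eqref{small} with $t':=t-\epsilon<s$ in place of $t$. In the second, apply \eqref{large} with $t':=2-s-\epsilon$, for which $s+t'\in(1,2)$ and $2s+t'-1=s+1-\epsilon$. Both times $0<t'<t$, so $\I_{t'}(\mu)\lesssim\I_t(\mu)$ by \eqref{monotone}, and \eqref{quant} follows. In the last two cases, $|\hat\sigma|\lesssim1$ and \eqref{riesz} give $\I_t(\mu*\sigma)\lesssim\I_t(\mu)$, and we conclude by \eqref{monotone}.

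\section{Proof of Theorem \ref{main} for \texorpdfstring{$t\in[2-s,s+1]$}{t in [2-s,s+1]}}\label{sec3}

We have to prove \eqref{large}. Curvature enters only through van der Corput's classical estimate. We include its proof, since $\psi$ is merely $C^2$.

\begin{lemma}\label{decay}
We have $|\hat\lambda(\xi)|\lesssim|\xi|^{-1/2}$ for all $\xi\in\R^2$.
\end{lemma}

\begin{proof}
We may assume that $|\xi|$ is large. Write $\hat\lambda(\xi)=\int_{-1}^1e^{-2\pi i\phi(u)}\,du$, where $\phi(u)=\xi_1u+\xi_2\psi(u)$, and note that $\phi'$ is monotone. If $|\xi_1|\geq2|\xi_2|\max_{[-1,1]}|\psi'|$, then $|\phi'|\gtrsim|\xi|$ on $[-1,1]$. Otherwise $|\phi''|\gtrsim|\xi|$ on $[-1,1]$. In both cases $\{u\in[-1,1]:|\phi'(u)|<|\xi|^{1/2}\}$ is a possibly empty interval of length $\lesssim|\xi|^{-1/2}$. On each of the at most two remaining intervals, $1/\phi'$ is monotone and at most $|\xi|^{-1/2}$ in absolute value. Integration by parts therefore bounds their contribution by $O(|\xi|^{-1/2})$.
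\end{proof}

\begin{proof}[Proof of \eqref{large}]
Put $\omega:=2s+t-1\in(0,2)$. Suppose first that $\mu$ is a non-negative smooth function supported in $B(2)$. Then $\nu:=\mu*\sigma$ and $\mu*\lambda$ belong to $C_c^\infty(\R^2)$, so their energies of all orders in $(0,2)$ are finite.

If $x\in\spt\nu$ and $y\in\spt\mu$, then $\dG(x-y)\leq4$. We use, in turn, Lemma~\ref{potential} with $\alpha=s+t-1>0$, the polarised form of \eqref{riesz} with exponent $s+t<2$, Lemma~\ref{decay}, and Cauchy--Schwarz:
\begin{align*}
\I_\omega(\nu)&=\iint(k_\omega*\sigma)(x-y)\,d\mu(y)\,d\nu(x)\\
&\lesssim\iint(k_{s+t}*\lambda)(x-y)\,d\mu(y)\,d\nu(x)\\
&=c_{s+t}\operatorname{Re}\int\hat\lambda(\xi)\,\hat\mu(\xi)\,\overline{\hat\nu(\xi)}\,|\xi|^{s+t-2}\,d\xi\\
&\lesssim\int|\hat\mu(\xi)|\,|\xi|^{\frac{t-2}{2}}\cdot|\hat\nu(\xi)|\,|\xi|^{\frac{\omega-2}{2}}\,d\xi\\
&\lesssim\I_t(\mu)^{1/2}\,\I_\omega(\nu)^{1/2}.
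\end{align*}
The fourth line uses $s+t-\frac52=\frac{t-2}{2}+\frac{\omega-2}{2}$. Since $\I_\omega(\nu)<\infty$, it follows that $\I_\omega(\nu)\lesssim\I_t(\mu)$.

For general $\mu$ on $B(1)$, apply this to $\mu_\delta:=\mu*\eta_\delta$, where $\eta_\delta\geq0$ is smooth, has integral $1$, and is supported in $B(\delta)$ with $\delta\leq1$. We have $|\widehat{\mu_\delta}|\leq|\hat\mu|$, and $\widehat{\mu_\delta}\to\hat\mu$ pointwise as $\delta\to0$. By \eqref{riesz} and Fatou's lemma,
\[
\I_\omega(\mu*\sigma)\leq\liminf_{\delta\to0}\I_\omega(\mu_\delta*\sigma)\lesssim\liminf_{\delta\to0}\I_t(\mu_\delta)\leq\I_t(\mu).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main} for \texorpdfstring{$t\in(0,s]$}{t in (0,s]}}\label{sec4}

It remains to prove \eqref{small}. The next lemma says that $z+\Gamma$ moves away from $\Gamma$ at a rate $\gtrsim|z|$.

\begin{lemma}\label{transversal}
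For each $z\in B(2)$ there is a point $p_z\in\Gamma$ such that
\[
\dG(z+p)\gtrsim|z|\,|p-p_z|,\qquad p\in\Gamma.
\]
\end{lemma}

\begin{proof}
The function $H(x):=x_2-\psi(x_1)$ vanishes on $\Gamma$ and is Lipschitz on $[-3,3]\times\R$. Hence
\[
G(u):=H(z+\gamma(u))=z_2+\psi(u)-\psi(u+z_1),\qquad u\in[-1,1],
\]
satisfies $|G(u)|\lesssim\dG(z+\gamma(u))$. Let $v$ minimise $|G|$ on $[-1,1]$. As $\psi''\gtrsim1$ on $[-3,3]$, we have $|G'|\gtrsim|z_1|$, and the mean value theorem gives
\[
|z_1|\,|u-v|\lesssim|G(u)-G(v)|\leq2|G(u)|.
\]
The formula for $G$ also shows that $|z|\lesssim|z_1|+|G(u)|$. Multiplying by $|u-v|\leq2$, we obtain $|z|\,|u-v|\lesssim|G(u)|$. Since $\gamma$ is Lipschitz on $[-1,1]$, the point $p_z:=\gamma(v)$ works.
\end{proof}

\begin{proof}[Proof of \eqref{small}]
Let $z\in B(2)\setminus\{0\}$. By Lemma~\ref{potential} with $\alpha=t$, Lemma~\ref{transversal}, and \eqref{bounded} with $t<s$,
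\[
\int(k_{s+t}*\sigma)(z+p)\,d\sigma(p)\lesssim\int\dG(z+p)^{-t}\,d\sigma(p)\lesssim|z|^{-t}\,(k_t*\sigma)(p_z)\lesssim|z|^{-t}.
\]
The resulting bound is trivial for $z=0$. Taking $z=x-y$ and integrating, we conclude that
\[
\I_{s+t}(\mu*\sigma)=\iiint(k_{s+t}*\sigma)(x-y+p)\,d\sigma(p)\,d\mu(x)\,d\mu(y)\lesssim\I_t(\mu).\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{energy} and~\ref{main}.

\end{document}
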